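# Infinite covers of Fargues–Fontaine curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kedlaya proved that a Fargues–Fontaine curve has no nontrivial finite étale cover after base change to an algebraically closed field. We classify its torsors under every locally profinite group that has an open subgroup of pro-order prime to $p$. This includes all discrete groups and $\mathrm{GL}_n(\mathbb Q_\ell)$ for $\ell\ne p$; the classification fails for $\mathrm{GL}_2(\mathbb Q_p)$. We deduce Drinfeld's lemma for these groups over arbitrary small v-stacks. We also extend Drinfeld's lemma for diamonds from fundamental groups to profinite homotopy types.

## 1. Introduction

Let $q$ be a power of $p$ and $k=\overline{\mathbb F}_q$. Let $L\supset k$ be a complete algebraically closed nonarchimedean field. For a small v-stack $S$ over $\mathbb F_q$, put
$$Y_S=\operatorname{Spd}L\times S,\qquad X_S=Y_S/\varphi_L^{\mathbb Z},\qquad S^W=(\operatorname{Spd}k\times S)/\varphi_k^{\mathbb Z},$$
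where $\varphi$ is the $q$-Frobenius and products are over $\mathbb F_q$. Write $X_K$ for $X_{\operatorname{Spd}K}$.

If $E$ is a local field with residue field $\mathbb F_q$, then $X_E$ is the diamond of the Fargues–Fontaine curve. For a complete algebraically closed $F\supset E$, its base change to $F$ is $X_F=X_{F^\flat}$.

### Known results

* Fargues–Fontaine [FF] and Weinstein [Wei] proved that finite étale covers of $X_F$ split when $F=\widehat{\overline E}$.
* Kedlaya [Ked] proved this for every $F$. He deduced that $X_S$ and $S$ have the same finite étale covers, and Drinfeld's lemma for the profinite fundamental group of a product of diamonds.
* Drinfeld's lemma for powers of $\mathrm{Div}^1=\operatorname{Spd}\breve E/\varphi$ is proved in [SW, Lecture 16] for finite covers, and in [FS, §IV.7] for complexes with torsion coefficients prime to $p$. For schemes there is a derived version, with rational coefficients, in [HRS].

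The analytic results above control only torsors with compact monodromy. On an analytic space, a $\mathbb Q_\ell$-local system need not have a lattice, and a discrete monodromy group need not have finite quotients.

### New results

Call a locally profinite group **locally prime to $p$** if it has an open pro-$p'$ subgroup, meaning an inverse limit of finite groups of order prime to $p$. Discrete groups and $\ell$-adic Lie groups with $\ell\neq p$ are examples. Torsors are taken in the v-topology, or equivalently the pro-étale topology.

**Theorem A.** *Let $G$ be locally prime to $p$, and let $F$ be any complete algebraically closed extension of $E$. Then every $G$-torsor on $X_F$ becomes trivial on $Y_F$, and*
$$H^1(X_F,G)=\{c:\widehat{\mathbb Z}\to G\text{ continuous}\}\big/\big(c(x)\sim b(x+1)^{-1}c(x)b(x)\big),$$
*where $b$ runs over continuous maps $\widehat{\mathbb Z}\to G$.*

If $G$ is a discrete torsion group, then $b(m)=c(m-1)\cdots c(0)$ is periodic in $m$, so every $G$-torsor is trivial. The case of finite $G$ is Kedlaya's theorem. In general one must pass to $Y_F$, since $Y_F\to X_F$ is a nontrivial $\mathbb Z$-torsor.

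**Theorem B (Drinfeld's lemma).** *Let $G$ be locally prime to $p$. For every small v-stack $S$, pullback along $X_S\to S^W$ is an equivalence on $G$-torsors.*

**Corollary C.** *For such $G$, the $G$-torsors on $X_E$ correspond to continuous homomorphisms from the Weil group $W_E$ to $G$. For any small v-stack $Z$ over $k$, the stacks $Z\times_k(\mathrm{Div}^1)^n$ and $Z\times[*/W_E^n]$ have the same $G$-torsors. In particular they have the same $\mathbb Q_\ell$-local systems for $\ell\ne p$.*

**Theorem D.** *The profinite étale homotopy type $\widehat\Pi(X_F)$ is contractible. For spatial diamonds $S_1,\dots,S_n$ over $\mathbb F_p$, with partial Frobenii $\varphi_i$,*
$$\widehat\Pi\big((S_1\times\dots\times S_n)/\langle\varphi_1,\dots,\varphi_{n-1}\rangle\big)\simeq\widehat\Pi(S_1)\times\dots\times\widehat\Pi(S_n).$$

**Proposition E.** *There is a $\mathrm{GL}_2(\mathbb Q_p)$-torsor on $X_{\mathbb Q_p}$ whose pullback to $Y_F$ is nontrivial for every $F$.*

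So the hypothesis on $G$ cannot be dropped. Theorems A and B are the main results. Theorem D needs only the finite case of Theorem A and a cohomology computation.

### Method

The proof of Theorem A does not use Kedlaya's theorem, $p$-adic differential equations, or the classification of vector bundles on $X_E$.

From [Ked] we take two ideas: enlarge $F$ by one transcendental at a time, and show that ramification in the new variable is constant along the curve. We prove this constancy by examining the smallest discs on which wild monodromy appears. There the monodromy is given by Artin–Schreier polynomials, much as in Abbes–Saito theory [AS], and a Liouville theorem makes these polynomials constant. This shows that torsors on $X_F$ are independent of $F$. Descending one torsor to two independent subfields then kills its monodromy.

## 2. Preliminaries

Until §7, $G$ is locally prime to $p$. Valued fields are complete, nontrivially valued and contain $\mathbb F_q$; tilting reduces us to this case. We write $\widetilde K$ for the residue field of $K$.

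A *point* has rank one. We write $|Z|$ for the Berkovich space of $Z$, which is compact Hausdorff if $Z$ is a spatial diamond. An *étale neighbourhood* of a geometric point is a finite étale cover of an affinoid that is a neighbourhood in $|Z|$, with a lift of the point. We use three standard facts.

**(P1) Torsors.** If $T$ is a $G$-torsor and $J\subset G$ is compact open, then $T/J$ is separated étale, and $T=\varprojlim_J T/J$ [Sch, Lemma 10.13]. Sections of $T/J$ are *$J$-reductions*. On a connected space, a reduction of a trivial torsor is trivial, and so is a $J$-torsor all of whose finite quotients are trivial.

At a $K$-valued point, $T$ has a *monodromy* homomorphism $\mathrm{Gal}_K\to G$. Its image lies in a compact open subgroup, which can be taken pro-$p'$ if the image is pro-$p'$.

**(P2) Spreading out.** On a cofiltered limit of spatial diamonds, finite étale covers, quasicompact separated étale maps, and sections of étale sheaves come from a finite stage [Sch, Propositions 11.23 and 14.9]. Finite étale covers and sections of $T/J$ do not depend on the ring $R^+$ in $\operatorname{Spa}(R,R^+)$. We may therefore ignore higher-rank points, and treat a closed subset of $|Z|$ as the limit of its neighbourhoods. In particular, a reduction at a point extends to a neighbourhood.

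Consider a torsor under a finite group, and a conjugation-invariant property of subgroups that passes to smaller subgroups. The locus where the monodromy fails the property is closed. By compactness, if the property holds at all points of a limit, it holds at all points of some finite stage.

**(P3) Free composita.** If $F$ is algebraically closed and $K,K'$ are extensions of $F$, then the tensor norm on $K\widehat\otimes_FK'$ is multiplicative [Poi, §3]. Hence $\operatorname{Spd}K\times_F\operatorname{Spd}K'$ is connected. Let $K*_FK'$ be the completed fraction field. Then
$$\mathrm{Gal}_{K*_FK'}\to\mathrm{Gal}_K$$
is surjective, because for $K_1/K$ finite Galois the Galois group preserves the tensor norm on $K_1\widehat\otimes_FK'$.

**Lemma 2.1.** *Let $Z'\to Z$ be a surjection of spatial diamonds with connected geometric fibres. Pullback of $G$-torsors is fully faithful. A torsor descends if and only if it is trivial on every geometric fibre.*

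*Proof.* Full faithfulness is v-local on $Z$, so we may assume the torsors are trivial. A continuous map $|Z'|\to G$ is constant on fibres, so it factors continuously through the quotient $|Z|$.

It follows that descent is a local question on $Z$. Suppose $T$ is trivial on geometric fibres. By (P2), étale locally on $Z$ it has a $J$-reduction. This reduction is still trivial on geometric fibres. Each of its finite quotients is then trivial étale locally on $Z$, and so descends. Take the inverse limit. ∎

## 3. Covers of analytic curves

Smooth curves are Berkovich curves without boundary over an algebraically closed field $\Omega$. We write $B(a,r)$ for a closed disc. We use the following standard facts [Ber, Duc, CTT]. Let $V\to D$ be a finite étale map of smooth curves, with $v\mapsto x$.

* A point of type 4 lies in an open disc.
* If $x$ has type 3, then a small annulus around $v$ maps onto one around $x$ with degree $[\mathcal H(v):\mathcal H(x)]$.
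* If $x$ has type 2, this degree equals the degree of the map of smooth proper residual curves. Branches at $v$ correspond to closed points of the residual curve. A thin annulus along a branch maps onto an annulus, with degree equal to the ramification index at that closed point.
* Discs have no nontrivial connected Galois étale cover of order prime to $p$ [Ber, §6.3].

### Towers of trees

Call an extension $F\subsetneq F'$ of algebraically closed fields *simple* if $F'=\widehat{\overline{F(z)}}$. Then $z$ defines a point of $\mathbb A^1_F$ of type 2, 3 or 4, and $\operatorname{Spd}F'$ is the limit of its pointed étale neighbourhoods $(D,x)$. For algebraically closed $\Omega\supset F$, put
$$\Phi=\operatorname{Spd}\Omega\times_F\operatorname{Spd}F'=\varprojlim\Phi_x,$$
where $\Phi_x\subset D_\Omega$ is the fibre over $x$.

The space $\Phi_x$ consists of a *root* $\eta_x$, with field $\Omega*_F\mathcal H(x)$, and open discs attached to the root. Indeed:

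* for type 2, the discs are the residue classes of the closed points of the residual curve that are not defined over $\widetilde F$;
* for type 3, $\Phi_x$ is a circle in an annulus;
* for type 4, it is an intersection of nested discs.

The transition maps are finite étale. By (P3), the root is the only point above the root.

Order a rooted tree by setting $\xi\le\zeta$ if $\zeta$ lies between $\xi$ and the root. We use three kinds of *towers* of compact rooted trees, and identify each tower with its limit.

1. The space $\Phi$.
2. A *pro-disc*: either a closed disc, or a subset $\Phi_{\le\xi}$ with $\xi$ not the root. It is a limit of closed discs, or of points of type 1 or 4.
3. The locus $a\le|t|\le b$, with $0<a<b<1$, in $\operatorname{Spd}\Omega\times_k\operatorname{Spd}\widehat{\overline{k((t))}}$. Every finite extension of $k((t))$ has the form $k((t'))$, so this is a limit of closed annuli. We root them at the outer boundary.

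In each case the bottom level lies in $\mathbb A^1_\Omega$. A finite map of discs is strictly order preserving. So the transition maps carry each segment ending at the root homeomorphically onto another such segment.

**Lemma 3.1.** *Let $T$ be a $G$-torsor on a tower $P$ with root $\eta$.*

*(a) The space $|P|$ is contractible. If $T$ has trivial monodromy at all points other than $\eta$, then every $J$-reduction at $\eta$ extends to $P$.*

*(b) If $T$ has trivial monodromy at all points, it is trivial.*

*(c) If $P$ is a pro-disc and $T$ has pro-$p'$ monodromy at all points, it is trivial.*

*Proof.* (a) Let $r(\xi)$ be the radius of the image of $\xi$ in $\mathbb A^1_\Omega$. This function is upper semicontinuous. It is continuous and strictly increasing on each segment $[\xi,\eta]$. For $0\le\lambda\le r(\eta)$, let $h_\lambda(\xi)$ be the first point of $[\xi,\eta]$ with $r\ge\lambda$.

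The map $h$ is continuous at each level. The topology there is generated by the complements of the sets $\{\le\zeta\}$ and by the components $O$ of the sets $\{<\zeta\}$. The preimages of $\{\le\zeta\}$ and $O$ are $\{\le\zeta\}\times[0,r(\zeta)]$ and $O\times[0,r(\zeta))$. The maps at different levels are compatible, so $h$ contracts $|P|$.

A section of $T/J$ at $\eta$ extends to a section $s$ on an open neighbourhood $O$. Shrink $O$ so that it is stable under $h$. Choose $\lambda_0<r(\eta)$ greater than all values of $r$ on the compact set $|P|\setminus O$. Then $h_{\lambda_0}$ takes values in $O$.

Locally $T$ has a compact reduction, so $T/J$ is locally a disjoint union of finite étale covers. Away from $\eta$ these covers have trivial monodromy at every point, so they come from topological covering spaces. Thus $T/J$ has unique homotopy lifting over $|P|\setminus\{\eta\}$. Lift $h$ backwards from $s\circ h_{\lambda_0}$. At $\lambda=0$ we get a section over $|P|\setminus\{\eta\}$. By uniqueness it agrees with $s$ on $O\setminus\{\eta\}$, and the two glue.

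(b) Trivialize $T$ at $\eta$ and apply (a) for all $J$. The extensions are compatible because $P$ is connected.

(c) A pro-$p'$ torsor on a pro-disc is trivial, by (P2) and the corresponding fact for discs. Suppose the set $\Sigma$ of $\xi$ such that $T$ is nontrivial on $P_{\le\xi}$ is nonempty.

For a chain $(\xi_\alpha)$ in $\Sigma$, the intersection of the $P_{\le\xi_\alpha}$ has the form $P_{\le\xi}$. If $T$ were trivial there, it would have a pro-$p'$ reduction on some $P_{\le\xi_\alpha}$, and would be trivial on it. So $\xi\in\Sigma$. By Zorn's lemma, $\Sigma$ has a minimal element $\xi$.

The monodromy is trivial at all points below $\xi$, and is pro-$p'$ at $\xi$. By (a), $T$ has a pro-$p'$ reduction on $P_{\le\xi}$. It is therefore trivial there, a contradiction. ∎

### Covers that split over discs

**Lemma 3.2.** *Let $F'/F$ be simple, and let $(D,x)$ be the interior of an étale neighbourhood as above. If a finite Galois étale cover $V\to D_\Omega$ splits over every open disc in $D_\Omega$, then it splits over $\Phi$.*

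*Proof.* By Lemma 3.1(b), it suffices to treat the root. So let $v$ lie over $\eta_x$. We must show that $\mathcal H(v)$ is contained in a compositum of $\mathcal H(\eta_x)$ with an algebraic extension of $\mathcal H(x)$. This is clear if $x$ has type 4.

Suppose an annulus in $V$ maps finitely onto an annulus in $D_\Omega$, with degree $e$. On a circle with radius in $|\Omega^\times|$, the map reduces to $w\mapsto w^{\pm e}$. The number of components over a residue disc is therefore the prime-to-$p$ part of $e$. Since the cover splits over that disc, $p\nmid e$.

If $\eta_x$ has type 3, it follows that $\mathcal H(v)$ is generated by a root of an annulus coordinate at $x$.

If $\eta_x$ has type 2, it follows that the map of residual curves is separable and tame. Hence $\mathcal H(v)/\mathcal H(\eta_x)$ is unramified. The residual map is also unramified at every branch that comes from an open disc. There are two cases.

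* If $x$ has type 3, the residual map is a tame cover of $\mathbb G_m$. Again $\mathcal H(v)$ is generated by a root of the coordinate.
* If $x$ has type 2, the branch points are defined over $\widetilde F$. The tame fundamental group of a curve is invariant under extension of algebraically closed fields [Lan]. So the residual cover descends to $\widetilde F$, and $\mathcal H(v)$ comes from an unramified extension of $\mathcal H(x)$. ∎

Any extension of algebraically closed fields is the top of a well-ordered chain $(F_\alpha)$ in which successor steps are simple and limit terms are completed unions.

**Corollary 3.3.** *For any algebraically closed extensions $\Omega,F'$ of an algebraically closed $F$, every pro-$p'$ torsor on $\operatorname{Spd}\Omega\times_F\operatorname{Spd}F'$ is trivial.*

*Proof.* We may assume the group is finite. If $F'/F$ is simple, spread the torsor out to some $D_\Omega$ and apply Lemma 3.2. In general, induct along a chain. Use the simple case and Lemma 2.1 at successor steps, and (P2) at limit steps. ∎

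**Lemma 3.4.** *Let $R>1$, and let $V^+$ be a finite Galois étale cover of $B(0,R)$ that splits over every open disc of radius $1$. Then its monodromy group over $B(0,1)$ is an elementary abelian $p$-group.*

*Proof.* Let $V$ be a connected component over $B(0,1)$, with group $H$. Its canonical reduction $\widetilde V$ is connected, and is finite flat over $\mathbb A^1$ of degree at most $|H|$. Formal fibres are connected [Bos], so the splitting hypothesis gives $|H|$ points in each closed fibre. Thus $\widetilde V\to\mathbb A^1$ is an étale $H$-torsor.

Let $\widetilde V$ have genus $g$ and $n$ points at infinity, and let $z$ be the coordinate on the disc. The form $d\tilde z$ has no zero or pole on $\widetilde V$. It has the same order $a$ at each point at infinity, so
$$na=2g-2.$$

Lift a uniformizer at one of these points to a function $w$ on $V^+$, defined near the Shilov point of $V$. It is a coordinate on a thin annulus $1-\varepsilon<|w|<1$, which covers an annulus $1<|z|<1+\delta$. The function $dw/dz$ reduces to $d\tilde w/d\tilde z$. Hence $|dw/dz|=|w|^{-a}$ on the annulus, if $\varepsilon$ is small.

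An open disc of radius $1$ in the second annulus lifts to the first. On it, $w$ is an invertible function of $z$, and Cauchy's estimate gives $|dw/dz|\le|w|$. Therefore $a\le-1$. An exact form has no simple pole, so $a\le-2$.

This forces $g=0$ and $n=1$. So $H$ acts freely on $\widetilde V\cong\mathbb A^1$, and must act by translations. ∎

## 4. Rigidity along the Fargues–Fontaine curve

Let $C$ be algebraically closed. Then $X_C$ is a quasicompact perfectoid space over $C$, and
$$R\Gamma_{\text{ét}}(X_C,\mathcal O)=C.\tag{1}$$
To see this, choose a subfield $E_0=\mathbb F_q((t))\subset C$. The cohomology of $\mathcal O$ on the adic curve $X_{E_0}$ is $E_0$. It is computed by the complex of Banach spaces $\varphi-1:B_{[1,q]}\to B_{[1,1]}$ [FS, §II.2]. Apply the exact functor $\widehat\otimes_{E_0}C$, and use that $\mathcal O$ is étale acyclic on affinoid perfectoids.

**Lemma 4.1 (Liouville).** *Let $U\to X_C$ be an étale surjection with $U$ affinoid. Suppose $f\in\mathcal O(U)$ satisfies $|p_1^*f-p_2^*f|<1$ at all points of $U\times_{X_C}U$. Then there is $c\in C$ with $|f-c|<1$ everywhere.*

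*Proof.* We use the usual Frobenius argument for almost vanishing, as in [KL]. Let $\delta$ be the Čech differential. By (1) and the open mapping theorem, there is a constant $M$ such that every Čech $1$-cocycle $u$ equals $\delta g$ for some $g$ with $\|g\|\le M\|u\|$. All norms here are supremum norms.

Apply this to $(\delta f)^{p^n}$ and take $p^n$-th roots. We get $\delta f=\delta g$ with $\|g\|\le M^{1/p^n}\|\delta f\|$. By compactness $\|\delta f\|<1$, so $\|g\|<1$ for large $n$. Finally $f-g\in C$ by (1). ∎

A $G$-torsor need not spread out from a limit. The next definition records a part of it that does.

**Definition 4.2.** Let $D$ be a smooth curve over $C$, so that $X_D=X_C\times_CD$. A *datum* on $X_D$ consists of:

* an étale surjection $U\to X_C$ with $U$ affinoid;
* an open cover $(O_i)$ of $|U\times_CD|$;
* torsors $V_i\to O_i$ under finite groups $H_i$.

We require that, at every point of $O_i\times_{X_D}O_j$, the monodromy group of $V_i\times V_j$ meets $H_i\times1$ and $1\times H_j$ in groups of order prime to $p$.

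A field-valued point of $O_i$ is *good* if the monodromy of $V_i$ there has order prime to $p$. This does not depend on $i$. The point is *split* if the monodromy is trivial in every chart containing it.

Let $y:\operatorname{Spd}\Omega\to U$ be a geometric point. A subset of $D_\Omega$ is *good at $y$*, or *split at $y$*, if all its points are good, or split, in the fibre over $y$. By (P3), these conditions are unaffected by enlarging $\Omega$. The datum is *tight* if, at every $y$, every good open disc is split.

**Proposition 4.3.** *Let $\Delta$ be an open disc over $C$, with a tight datum on $X_\Delta$. If $\Delta$ is good at one geometric point $y_1$ of $U$, then it is good at all geometric points of $U$.*

*Proof.* **Step 1: the first bad radius.** Fix $B(0,R)\subset\Delta$ with $R\in|C^\times|$. Call $r\in[0,R]$ *good* if $B(a,r)$ is good at $y$ for every geometric point $(y,a)$ of $U\times_C B(0,R)$. It suffices to show that every $r<R$ is good.

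The radius $0$ is good. If $r<R$ is good, then so is some larger radius. Indeed, $y\times B(a,r)$ is the limit of the spaces $W\times B(0,r')$, where $W$ is an étale neighbourhood of $(y,a)$ and $r'>r$. These map to $U\times\Delta$ by addition. By (P2), one of them is good everywhere, and finitely many such $W$ cover $U\times B(0,R)$.

So if the assertion fails, there is a least bad radius $r_0$, with $0<r_0<R$. Enlarge $C$ and change the coordinate $z$ so that $r_0=1$ and $B=B(0,1)$ is not good at some $y_0$. At every $y$, all open discs of radius $1$ in $B(0,R)$ are good, hence split.

**Step 2: Artin–Schreier invariants.** Let $W$ be affinoid perfectoid over $C$. Every class in $H^1(W\times B,\mathbb F_p)$ is given by an equation
$$w^p-w=c_0+\sum_{p\nmid n}c_nz^n,\qquad c_n\in\mathcal O(W),\tag{2}$$
with a finite sum. This holds because topologically nilpotent functions give the zero class and $\mathcal O(W)$ is perfect.

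Over a geometric point, the class (2) vanishes on $B(0,r)$ exactly when $|c_n|r^n<1$ for all $n\ge1$. So the classes on $B_\Omega$ that vanish on the open unit disc form the group
$$\mathcal P_\Omega=\bigoplus_{p\nmid n}\widetilde\Omega\,z^n.$$
This group injects into $H^1(\mathcal H(\xi),\mathbb F_p)$, where $\xi$ is the Gauss point.

Fix a geometric point $y$ of $U$ and a chart $O_i$ containing $(y,\xi)$. For some $r>1$, the fibre of $O_i$ contains $B(0,r)$ minus finitely many closed discs of radius $<1$, lying in distinct residue classes of $B$. On the remaining annulus in each of these residue classes, $V_i$ has trivial monodromy at all points. It is therefore trivial on that annulus. Glue in trivial covers to get a cover of $B(0,r)$ that splits over all open discs of radius $1$.

By Lemma 3.4, the restriction of this cover to $B$ is induced from a torsor $Q$ under an elementary abelian $p$-group $H$. Consequently the splitting field of $V_i$ at $(y,\xi)$ is the Artin–Schreier extension attached to a unique finite subgroup
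$$A_y\subset\mathcal P_\Omega .$$
The monodromy groups at $(y,\xi)$ are $p$-groups in all charts. By the compatibility in Definition 4.2, $A_y$ thus depends only on the image of $y$ in $X_C$. We have $A_{y_1}=0$. We have $A_{y_0}\ne0$, since $\xi$ is the only point of $B$ that can be bad.

**Step 3: variation with $y$.** By (P2), $Q$ spreads out to $W\times B$ for an étale neighbourhood $W$ of $y$. We also spread out the finitely many small discs, the trivializations of $Q$ over slightly larger discs, and the identification of the induced $H_i$-torsor with $V_i$ outside the small discs. Then, at every geometric point $y'$ of $W$, the torsor $Q$ induces $V_i$ at the Gauss point and splits over the open unit disc.

For $\chi\in\operatorname{Hom}(H,\mathbb F_p)$, write $\chi_*Q$ in the form (2), and let $f_\chi$ be the nonconstant part. Its coefficients have absolute value at most $1$ throughout $W$. Reduction gives a surjective homomorphism
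$$\operatorname{Hom}(H,\mathbb F_p)\to A_{y'},\qquad\chi\mapsto\widetilde{f_\chi(y')}.$$

Cover $U$ by finitely many such $W$. Let $N$ be a power of $p$ divisible by the orders of all the corresponding groups $H$. On each $W$, form
$$\prod_\chi(\lambda-f_\chi)^{N/|H|}\in\mathcal O(W)^\circ[\lambda,z].$$
Its reduction at $y'$ is
$$\prod_{f\in A_{y'}}(\lambda-f)^{N/|A_{y'}|},$$
which depends only on the image of $y'$ in $X_C$. By Lemma 4.1, applied to each coefficient, this reduction is a fixed element of $\widetilde C[\lambda,z]$. At $y_1$ it equals $\lambda^N$. Hence $A_{y_0}=0$, a contradiction. ∎

## 5. Independence of the coefficient field

**Theorem 5.1.** *For any extension $F\subset F'$ of algebraically closed fields, pullback from $X_F$ to $X_{F'}$ is an equivalence on $G$-torsors.*

*Proof.* Full faithfulness follows from (P3) and Lemma 2.1. Let $T$ be a $G$-torsor on $X_{F'}$.

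In Steps 1–4 we assume $F'/F$ is simple. We must show that $T$ is trivial on the fibre $\Phi_y$ over each geometric point $y$ of $X_F$. In Steps 1–3 we also assume that $L$ embeds continuously in $F$ over $\mathbb F_q$, so that $X_F$ has an $F$-point $y_1$.

**Step 1: constructing data.** Let $U\to X_F$ be an étale surjection with $U$ affinoid. Suppose we are given finitely many quasicompact opens of $U\times_F\operatorname{Spd}F'$ whose Berkovich interiors cover, and reductions $T_i$ of $T$ on them to compact open subgroups $J_i$. Choose open normal pro-$p'$ subgroups $N_i\subset J_i$, and put $V_i=T_i/N_i$.

At any point, the monodromy group of $V_i$ is the quotient of that of $T$ by a normal pro-$p'$ subgroup. So the compatibility in Definition 4.2 holds. Moreover, a point is good exactly when $T$ has pro-$p'$ monodromy there.

By (P2), the charts, the covers $V_i$ and their compatibility spread out. This gives a datum on $X_D$, where $(D,x)$ is the interior of some étale neighbourhood. Lift $y_1$ to $U(F)$. The space $y_1\times_F\operatorname{Spd}F'$ is a geometric point, so it is good. By (P2) again, we may assume that all of $D$ is good at $y_1$.

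**Step 2: $T$ has a compact reduction on each $\Phi_y$.** Construct a datum from any choice of local reductions. Let $\Omega\supset F$ be algebraically closed, and let $\Delta\subset D_\Omega$ be one of the open discs of $\Phi_x\setminus\{\eta_x\}$. We claim that the induced datum on $X_\Delta$ is tight.

Take any geometric point $y$, enlarging $\Omega$ to its field. Let $B\subset\Delta$ be a closed disc, with radius in $|\Omega^\times|$, that is good at $y$. Let $P\subset\Phi_y$ be a pro-disc above $B$. The monodromy of $T$ at each point of $P$ is pro-$p'$. So $T|_P$ is trivial by Lemma 3.1(c).

The map $P\to B$ is a limit of Galois étale covers of $B$ by closed discs. Their Galois groups are $p$-groups. Indeed, an automorphism of a closed disc of order prime to $p$ can be linearized by averaging, so it has a fixed point. Hence the monodromy of each $V_i$ at a point of $B$ is a $p$-group. It also has order prime to $p$, so it is trivial. Open discs are unions of such $B$, which proves the claim.

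By Proposition 4.3, $\Delta$ is good at every geometric point. This holds for all $\Omega$ and $\Delta$. By Lemma 3.1(c), $T$ therefore has trivial monodromy at every point of every $\Phi_y$, except possibly the root. By Lemma 3.1(a), it has a compact reduction on $\Phi_y$.

**Step 3: $T$ is trivial on each $\Phi_y$.** By Step 2 and (P2), there is a finite étale-topology covering family $(U_i\to X_F)$ of affinoids such that $T$ has a compact reduction $T_i$ on all of $U_i\times_F\operatorname{Spd}F'$. Repeat Step 1 with $U=\coprod U_i$, these reductions, and any choice of the $N_i$.

The charts of the new datum are the full products $U_i\times D$. It is therefore tight, by Lemma 3.1(c) for ordinary discs. Apply Proposition 4.3 to each open disc in $D_\Omega$. It shows that, at every geometric point $y:\operatorname{Spd}\Omega\to U_i$, the cover $V_i$ splits over all these discs.

By Lemma 3.2, $T_i/N_i$ splits over $\Phi_y$. Since $N_i$ can be arbitrarily small, $T|_{\Phi_y}$ is trivial. So $T$ descends to $X_F$.

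**Step 4: removing the rational point.** Let $F'=\widehat{\overline{F(z)}}$ be any simple extension, and let $y$ be given by $L\to\Omega\supset F$.

For an ultrafilter $\mathfrak u$ and a valued field $K$, let $K^{\mathfrak u}$ be the field of bounded families modulo those tending to zero along $\mathfrak u$. It is complete, and it is algebraically closed if $K$ is. An irreducible polynomial of degree $>1$ over $K$ is bounded away from zero on $K$, so it has no root in $K^{\mathfrak u}$. Hence $\mathrm{Gal}_{K^{\mathfrak u}}\to\mathrm{Gal}_K$ is surjective.

We can choose $\mathfrak u$ so that $\Omega$ embeds isometrically in $C:=F^{\mathfrak u}$. Indeed, $F$-points are dense in the analytification of any $F$-variety. So for each finite $\Sigma\subset\Omega$ and $\varepsilon>0$, some $F$-algebra map $F[\Sigma]\to F$ changes the absolute values on $\Sigma$ by less than $\varepsilon$. Take a cofinal ultrafilter on the pairs $(\Sigma,\varepsilon)$.

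In particular, $L$ embeds in $C$. Let $C'$ be the completed algebraic closure of $C(z)$ in $F'^{\mathfrak u}$. It contains $F'$, and it is either equal to $C$ or simple over $C$. By Step 3, the pullback of $T$ to $X_{C'}$ descends to $X_C$.

Let $K\supset\Omega,F'$ be the field of a point of $\Phi_y$. The maps $L\to K\to K^{\mathfrak u}$ and $C'\to K^{\mathfrak u}$ define a $K^{\mathfrak u}$-point of $X_{C'}$. Its image in $X_C$ factors through $\operatorname{Spd}\Omega^{\mathfrak u}$, which is a geometric point. So $T$ has trivial monodromy over $K^{\mathfrak u}$, and hence over $K$. By Lemma 3.1(b), $T|_{\Phi_y}$ is trivial.

**Step 5: arbitrary extensions.** Induct along a chain $(F_\alpha)$. Only limit ordinals $\lambda$ remain. A torsor on $X_{F_\lambda}=\varprojlim_{\alpha<\lambda}X_{F_\alpha}$ has a pro-$p'$ reduction on some affinoid étale cover. By (P2), this cover comes from an étale cover of some $X_{F_\alpha}$. So the torsor has a pro-$p'$ reduction on every geometric fibre over $X_{F_\alpha}$. By Corollary 3.3 and Lemma 2.1, it descends to $X_{F_\alpha}$. ∎

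## 6. Proofs of Theorems A and B

**Proposition 6.1.** *Let $F$ be algebraically closed, and let $T$ be a $G$-torsor on $X_F$. For every embedding $k\to F$, the pullback of $T$ to $\operatorname{Spd}L\times_k\operatorname{Spd}F$ is trivial.*

*Proof.* Every $G$-torsor on $Y_F$ is canonically equivariant for the absolute Frobenius $\varphi_L\varphi_F$. So a $\varphi_L$-structure is the same as a $\varphi_F$-structure, and Theorem 5.1 applies to both fields. We may therefore assume
$$L=\widehat{\overline{k((u))}},\qquad F=\widehat{\overline{k((t))}}.$$
The space $\operatorname{Spd}L\times_k\operatorname{Spd}F$ is now an increasing union of towers of annuli. By Lemma 3.1(b), it suffices to show that $T$ has trivial monodromy at each point.

Let $K\supset L,F$ be the field of a point, and give $L$ and $F$ the induced norms. Choose $\gamma_1,\gamma_2\in\mathbb R_{>0}$ such that $\gamma_1,\gamma_2,|u|$ are multiplicatively independent. Let $M$ be the Hahn series field over $k$ with value group $\gamma_1^{\mathbb Q}\gamma_2^{\mathbb Q}$. Let $M_i\subset M$ consist of the series supported on $\gamma_i^{\mathbb Q}$. These fields are complete and algebraically closed.

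Choose an algebraically closed $C$ containing $F$ and $M$ isometrically. By Theorem 5.1, the pullback of $T$ to $X_C$ descends to a torsor $T'$ on $X_M$. Moreover, $T'$ descends both to $X_{M_1}$ and to $X_{M_2}$.

Inside $K*_FC$, identify the copies of $k$. Let $K_{12}$ be the closed compositum of $L$ and $M$, and let $K_i$ be that of $L$ and $M_i$. By (P3), it suffices to show that the monodromy
$$\rho:\mathrm{Gal}_{K_{12}}\to G$$
of $T'$ is trivial.

A finite-dimensional $k$-subspace of $M$ has a basis with distinct absolute values, and $|L^\times|\cap|M^\times|=1$. So every nonzero element of $L\otimes_kM$ is a sum of simple tensors with distinct absolute values. It is thus a simple tensor times $1+\epsilon$, with $\epsilon$ of tensor norm $<1$. It follows that
$$K_{12}=L\widehat\otimes_kM,\qquad K_i=L\widehat\otimes_kM_i,\qquad K_{12}=K_i*_{M_i}M.$$
It also follows that $K_{12}$ has residue field $k$ and divisible value group. Its absolute Galois group is therefore pro-$p$.

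Suppose $\rho\ne1$. Composing with a character of its image gives a nonzero $\chi:\mathrm{Gal}_{K_{12}}\to\mathbb F_p$. It factors through both quotients $\mathrm{Gal}_{K_1}$ and $\mathrm{Gal}_{K_2}$. So it has Artin–Schreier representatives $a_i\in K_i$, and
$$a_1-a_2=b^p-b\quad\text{for some }b\in K_{12}.$$

Let $\pi:M\to M_1$ delete all terms outside $\gamma_1^{\mathbb Q}$. This map is $k$-linear, has norm $1$, commutes with $p$-th powers, and sends $M_2$ to $k$. It extends $L$-linearly to a retraction $\pi:K_{12}\to K_1$ that commutes with $p$-th powers and sends $K_2$ to $L$. Hence
$$a_1=\pi(a_2)+\pi(b)^p-\pi(b),\qquad\pi(a_2)\in L.$$
Since $L$ is algebraically closed, this gives $\chi=0$, a contradiction. ∎

**Lemma 6.2.** *For a small v-stack $Z$ over $k$, pullback of $G$-torsors to $\operatorname{Spd}L\times_kZ$ is fully faithful. Its essential image consists of the torsors that are trivial on all geometric fibres.*

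*Proof.* By v-descent, assume $Z$ is affinoid perfectoid with pseudouniformizer $t$. Let $u$ be a pseudouniformizer of $L$. The product is the increasing union of the quasicompact loci $|u|^n\le|t|\le|u|^{1/n}$ for $n\geq 2$. Each locus surjects onto $Z$.

A geometric fibre of such a locus maps onto a tower of annuli. The tower is connected, and this map has connected fibres by (P3). So the geometric fibre is connected. Apply Lemma 2.1 to each locus. ∎

**Proof of Theorem B.** Apply Lemma 6.2 to $Z=\operatorname{Spd}k\times S$. By Proposition 6.1, the pullback to $Y_S$ of a torsor on $X_S$ descends to $Z$. By full faithfulness, Frobenius structures and morphisms descend uniquely. ∎

**Proof of Theorem A.** Take $S=\operatorname{Spd}F$ in Theorem B. Then $\operatorname{Spd}k\times S\cong\widehat{\mathbb Z}\times\operatorname{Spd}F$, with Frobenius acting by translation by $1$.

Every $G$-torsor on this space is trivial. It has a compact reduction, because étale covers split. The reduction has a section, because the quotient map for a free action of a profinite group on a profinite set has a continuous section.

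A Frobenius structure on the trivial torsor is a continuous map $c:\widehat{\mathbb Z}\to G$. Changing the trivialization gives the stated equivalence relation. ∎

**Proof of Corollary C.** The first assertion is Theorem B, since $(\operatorname{Spd}E)^W=\operatorname{Spd}\widehat{\overline E}/W_E$.

For the second, we may assume $n=1$ by induction. The map $\operatorname{Spd}\widehat{\overline E}\to\mathrm{Div}^1$ is a $W_E$-torsor [FS, §IV.7]. So $Z\times_k\mathrm{Div}^1\to Z\times[*/W_E]$ is, v-locally on the target, the projection $Z\times_k\operatorname{Spd}\widehat{\overline E}\to Z$. Apply Lemma 6.2 and Proposition 6.1, with the tilt of $\widehat{\overline E}$ in the role of $L$. ∎

## 7. Higher homotopy

**Proof of Theorem D.** By (1) and the Artin–Schreier sequence, $R\Gamma(X_F,\mathbb F_p)=\mathbb F_p$.

For $\ell\ne p$, base change from $k$ to $L$ preserves $\mathbb F_\ell$-cohomology [Sch, Theorem 19.5]. Thus $R\Gamma(Y_F,\mathbb F_\ell)$ is the space of continuous functions $\widehat{\mathbb Z}\to\mathbb F_\ell$, in degree $0$. On this space $\varphi-1$ is surjective with kernel $\mathbb F_\ell$. Hence $R\Gamma(X_F,\mathbb F_\ell)=\mathbb F_\ell$.

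Finite covers of $X_F$ split by Theorem A. The profinite Whitehead theorem now shows that $\widehat\Pi(X_F)$ is contractible.

For the product formula take $q=p$. The quotients by partial Frobenii are spatial diamonds [Ked, Lemma 10.2], so by induction we may assume $n=2$.

For a truncated homotopy type $A$, let $\Gamma(Z,A)$ be the space of sections of the constant étale sheaf $A$. On $\pi$-finite $A$, this functor is corepresented by $\widehat\Pi(Z)$. For a map $f$ of spatial diamonds, the stalks of $f_*A$ are the sections over the fibres above the strict localizations $\operatorname{Spa}(\Omega,\Omega^+)$. This follows from [Sch, Proposition 14.9] by Postnikov induction. These sections do not depend on $\Omega^+$: the map that changes $\Omega^+$ has nonempty strictly local fibres over strict localizations.

Let $A$ be $\pi$-finite. Applying this description to $X_S\to S$, contractibility gives
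$$\Gamma(X_S,A)\simeq\Gamma(S,A)\tag{3}$$
for every spatial diamond $S$ and every $L$.

Now let $f:Z=(S_1\times S_2)/\varphi_1\to S_2$. Absolute Frobenius acts trivially on étale sites, so $Z$ has the same étale topos as $(S_1\times S_2)/\varphi_2$. The projection of the latter to $S_1$ gives a map from the constant sheaf $\Gamma(S_1,A)$ to $f_*A$. On stalks this map is (3), with $L=\Omega$ and $S=S_1$. Therefore
$$\Gamma(Z,A)\simeq\Gamma\big(S_2,\Gamma(S_1,A)\big).$$

Write $\widehat\Pi(S_1)=(P_i)$ and $\widehat\Pi(S_2)=(Q_j)$ as pro-systems of $\pi$-finite spaces. Since $S_2$ is spatial, $\Gamma(S_2,-)$ commutes with filtered colimits of uniformly truncated spaces. Hence
$$\Gamma(Z,A)\simeq\varinjlim_{i,j}\operatorname{Map}(P_i\times Q_j,A),$$
which is the product formula. ∎

## 8. Failure at $p$

**Proof of Proposition E.** We construct a torsor with nontrivial monodromy at a point of $X_F$. By (P3), this property persists when $L$ and $F$ are enlarged. So we may take $L=\mathbb C_p^\flat$ and $F=\mathbb C_p$.

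The Gross–Hopkins period map makes the height-two Lubin–Tate tower a $\mathrm{GL}_2(\mathbb Q_p)$-torsor $\mathcal M_\infty\to\mathbb P^1$ [GH, dJ]. Choosing the formal group over $\mathbb F_p$ defines this torsor over $\mathbb Q_p$. Over $\mathbb C_p$, its quotient of level $p$ has a type 2 point $v$ with residual curve
$$xy^p-x^py=1$$
[Yos]. This curve has genus $p(p-1)/2>0$.

Two linearly independent sections $s_0,s_1$ of $\mathcal O(1)$ on $X_{\mathbb Q_p}$ have no common zero [FF]. They define a map $f:X_{\mathbb Q_p}\to\mathbb P^1$. For $a$ in a finite extension $E'$ of $\mathbb Q_p$, the section $s_0-as_1$ has a zero on $X_{\mathbb Q_p}\times_{\mathbb Q_p}E'$, because the line bundle has positive degree. So the image of $|X_{\mathbb C_p}|$ in $|\mathbb P^1_{\mathbb C_p}|$ is dense. It is also compact, so it is everything.

Choose $\xi\in|X_{\mathbb C_p}|$ with the same image as $v$. If $f^*\mathcal M_\infty$ had trivial monodromy at $\xi$, then $\mathcal H(v)$ would embed in $\mathcal H(\xi)$ over $\mathbb C_p$.

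After tilting, each component of $Y_{\mathbb C_p}$ is a limit of punctured discs over $L$. So the residue field of $\mathcal H(\xi)$ is a filtered union of fields of the form $k$ or $k(z)$. By Lüroth's theorem, it contains no function field of positive genus. Thus the monodromy at $\xi$ is nontrivial.

The map $Y_F\to X_F$ is a local isomorphism, so the torsor stays nontrivial on $Y_F$. ∎
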